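\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\SML}{\Sigma\Pi\Sigma_{\{\sqcup_j X_j\}}}

\title{A Simple Reconstruction Algorithm for Low-Rank Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhargava, Saraf and Volkovich showed that a tensor of constant rank and
arbitrary order can be optimally decomposed in polynomial time from black-box
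access. Equivalently, set-multilinear depth-$3$ circuits of constant top fan-in
are properly learnable. We give a short proof of their theorem. The modes of a
tensor of rank at most $k$ can always be split into at most $k$ groups so that,
on each group, the summands of an optimal decomposition lie in a space of
dimension at most $k$ that can be read off the black box. Finding the summands
inside these spaces is a polynomial system in at most $k^3$ unknowns. The proof
uses no rank bounds, clustering, recursion or black-box factoring, and the only
external tool is a solver for polynomial systems. With an additional hashing
step it also gives the fixed-parameter running time of Bhargava and Shringi.
\end{abstract}

\section{Introduction}

In the \emph{reconstruction} problem we can evaluate an unknown polynomial at
points of our choice, we are promised that it has a small arithmetic circuit
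from a given class, and we must find a circuit for it. The algorithm is a
\emph{proper learner} if its output belongs to the promised class.

\paragraph{The circuit class.}
Let $X=X_1\sqcup\dots\sqcup X_d$ be a set of $n$ variables, split into nonempty
\emph{blocks}. A set-multilinear depth-$3$ circuit of top fan-in $k$, or
$\SML(k)$ circuit, is an expression
\[
  \sum_{i=1}^{k}\prod_{j=1}^{d}\ell_{i,j}(X_j),
\]
where each $\ell_{i,j}$ is a linear form, possibly zero, in the block $X_j$.

\subsection{Connection to the Tensor Rank Problem}

The entries of a tensor in $\F^{X_1}\otimes\dots\otimes\F^{X_d}$ can be read as
the coefficients of a polynomial $f$ that is linear in every block. Rank-one
tensors become multiplication gates, so the tensor rank is the least top fan-in
of a circuit for $f$. Evaluating $f$ means measuring the tensor against a
rank-one tensor. Computing the rank is NP-hard~\cite{Has90}, and is in fact as
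hard as solving polynomial systems over $\F$~\cite{SS18}. Bhargava, Saraf and
Volkovich~\cite{BSV21} proved that the problem is tractable when the rank is
bounded, however large $d$ is. Their result is the subject of this paper.

\subsection{Our Results}

Throughout, $c=\log q$ if $\F=\F_q$. For infinite $\F$, $c$ bounds the bit
complexity of the coefficients of $f$.

\begin{theorem}[Proper learning of $\SML(k)$ circuits]\label{thm:main}
There is a randomized algorithm that, given $k$, the partition of $X$, and
black-box access to a polynomial $f$ with a $\SML(k)$ circuit over $\F$, outputs
a $\SML(k)$ circuit for $f$ with probability at least $0.9$, in time
$\poly\big(d^{k},k^{k^{k^{10}}},n,c\big)$. The circuit is over $\F$ if $\F$ is
$\R$, finite, or algebraically closed. Otherwise it is over an extension of
degree $\poly\big(k^{k^{k^{10}}}\big)$. Over $\R$ and $\C$ the algorithm is
deterministic.
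\end{theorem}

This implies \cite[Theorem~1.1]{BSV21}, which has $d^{k^3}$ in place of $d^k$
and promises a circuit over $\F_q$ only when $q\ge nd\,2^{k+1}$. As in that
paper, the black box is evaluated over an extension when the field is small
(here, when $|\F|<2^{k+1}n$). The two other theorems of~\cite{BSV21}, on sums of
powers and on multilinear circuits, are separate results and are not treated
here.

\begin{corollary}[Decomposing low-rank tensors]\label{cor:rank}
Let $\F$ be $\R$, finite, or algebraically closed. The rank and an optimal
decomposition of a tensor of rank at most $k$ can be computed from its
measurements within the time bound of Theorem~\ref{thm:main}.
\end{corollary}

The proof of both statements is Section~\ref{sec:main}. Section~\ref{sec:fpt},
which is not needed for them, shows that the same algorithm reaches the best
known running time, due to Bhargava and Shringi~\cite{BS25}.

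\begin{theorem}[Fixed-parameter version]\label{thm:fpt}
The term $d^k$ can be removed from the running time in Theorem~\ref{thm:main}.
Over $\R$ and $\C$ the resulting deterministic algorithm takes time
$2^{k^{O(1)}}\poly(n,c)$.
\end{theorem}

\subsection{Related/Previous Work}

Improper learning of these circuits goes back to~\cite{BBB00}. The proper learner
of~\cite{BSV21} reduces the width of the blocks, solves the low-degree case with
a polynomial system, uses a rank bound for depth-$3$ identities to locate two
linear forms, recurses on the top fan-in to learn most of every gate, and
completes the gates with a second system. Peleg, Shpilka and Volk~\cite{PSV24}
obtained a randomized fixed-parameter algorithm by clustering the gates with
respect to a semantic notion of rank. Bhargava and Shringi~\cite{BS25} use a
partial clustering to isolate one cluster while preserving the structure of the
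circuit. Our algorithm needs none of these stages and treats all degrees alike.

Several of our ingredients are known, and we reprove them for completeness.
From~\cite{BSV21} we take the plan of reducing to a system in few unknowns, and
the fact that the gates of an optimal circuit stay independent when one block is
deleted. That paper uses this fact to find the span of the linear forms in one
block; Lemma~\ref{lem:span} does the same for a group of blocks.
Lemma~\ref{lem:few} is a simple case of low-support rank
concentration~\cite{ASS13,AGKS15}. The determinant in Lemma~\ref{lem:hit} is the
rank condenser of~\cite{GR08,FS12}, and hitting sets of comparable size are
in~\cite{SS12}. Looking for rank-one tensors in the span of the slices, by means
of the quadrics of the Segre variety, is a standard method for \emph{generic}
tensors~\cite{DeL06,JLV23}. Section~\ref{sec:fpt} uses color
coding~\cite{AYZ95} with the hash functions of~\cite{FKS84}; hashing was applied
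to low-support hitting sets in~\cite{FSS14}.

Our contribution is the observation that in the \emph{worst case} there is a
grouping of the blocks, into at most $k$ groups, for which the slices span the
pieces of all the gates, and that this alone yields the theorem.

\section{Proof Overview}

Let $f=T_1+\dots+T_r$ be an optimal circuit. A set $G$ of blocks cuts each gate
into a piece $T_i^G$ inside $G$ and a piece $T_i^{\bar G}$ outside. Fixing the
variables outside $G$ turns $f$ into a linear combination of the inside pieces.
If the outside pieces are linearly independent, every linear combination arises
in the span of such restrictions. We then know a space of dimension at most $k$
containing all the $T_i^G$, and we call $G$ \emph{good}.

\paragraph{Finding good groups.}
Every single block is good, since otherwise a gate could be absorbed into the
others. Also, the independence of $r$ gates is already visible on a set $J$ of
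fewer than $r$ blocks, so the complement of $J$ is good. Guessing $J$ therefore
gives a partition into at most $k$ good groups.

\paragraph{Learning the gates.}
We write each of the at most $k^2$ pieces with at most $k$ unknown coordinates.
We require that each piece be a product of linear forms, which is a quadratic
condition, and that the gates add up to $f$. It is enough to impose these
conditions on a hitting set. Any solution is a correct circuit, so it does not
matter whether the decomposition is unique.

\section{Notations and Preliminaries}

For $G\subseteq[d]$ let $\bar G=[d]\setminus G$ and $X_G=\bigcup_{j\in G}X_j$.
For a point $y$, we write $y_j$ and $y_G$ for its coordinates in $X_j$ and
$X_G$, and $y_{-j}$ for its coordinates outside $X_j$. A polynomial in $X_G$ is
evaluated at a point of $\F^X$ by ignoring the other coordinates.

A \emph{product on $G$} is a polynomial $T=\prod_{j\in G}\ell_j(X_j)$ with linear
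forms $\ell_j$. We fix such a factorization and put $T^J=\prod_{j\in J}\ell_j$
for $J\subseteq G$, with $T^\emptyset=1$. The linear forms of a product $T_i$ are
denoted $\ell_{i,j}$. A polynomial has \emph{rank at most $m$ on $G$} if it is a
sum of $m$ products on $G$. The products in a shortest such sum are linearly
independent, since a dependent one could be absorbed by rescaling the others.

\begin{definition}
A set $\cH\subseteq\F^X$ is a \emph{hitting set} if every nonzero polynomial of
rank at most $2k$, on any $G\subseteq[d]$ and over any extension of $\F$, is
nonzero at some point of $\cH$.
\end{definition}

It suffices to check this for $G=[d]$, because we can multiply the polynomial by
one variable from each missing block.

\subsection{Complexity of Solving a System of Polynomial Equations}

We use the same solvers as~\cite{BSV21}, with the same conventions. In
particular, over $\R$ and $\C$ the input has rational coordinates and the output
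consists of exactly represented algebraic numbers.

\begin{theorem}[\cite{GV88,Ier89,HW99,Gri86}]\label{thm:solve}
Let $N,D\ge2$. Suppose that $M$ equations over $\F$, of degree at most $D$ in at
most $N$ unknowns and with coefficients of bit complexity at most $L$, have a
common solution over $\F$. Then a solution can be found with probability at least
$0.9$ in time $\poly(M,L)\cdot D^{N^{O(N)}}$. It lies over $\F$ if $\F$ is $\R$,
finite, or algebraically closed, and otherwise over an extension of degree
$D^{N^{O(N)}}$. Over $\R$ and $\C$ the algorithm is deterministic and takes time
$\poly(M,L)\cdot D^{N^{O(1)}}$.
\end{theorem}

The real case is~\cite{GV88} and the algebraically closed case is~\cite{Ier89}.
The finite case is~\cite{HW99}, which is written for prime fields and, as noted
in~\cite{BSV21}, applies to all $\F_q$. Solutions in an extension come from
classical elimination~\cite{Gri86,CLO15}. The dependence on $M$ is polynomial
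because one first discards linearly dependent equations, as in~\cite{PSV24},
leaving at most $(D+1)^N$.

\section{Reconstructing $\SML(k)$ Circuits}\label{sec:main}

Until the end of this section we assume $|\F|\ge2^{k+1}n$, and we fix
$A\subseteq\F$ with $|A|=2^{k+1}n$. In characteristic zero we take
$A=\{1,\dots,|A|\}$. Smaller fields are handled in Section~\ref{sec:together}.

\subsection{Independence is visible on few blocks}

\begin{lemma}\label{lem:few}
Let $T_1,\dots,T_m$ be linearly independent products on $I\subseteq[d]$. There
is a set $J\subseteq I$ with $|J|<m$ such that $T_1^J,\dots,T_m^J$ are linearly
independent.
\end{lemma}

\begin{proof}
Extending the field and rescaling the forms do not affect independence. So we
may assume that the field is infinite and that some point $a$ has
$\ell_{i,j}(a)=1$ for all $i,j$. For $J\subseteq I$ let
\[
  R_J=\Big\{\beta\in\F^m:\ \sum_i\beta_iT_i^J=0\Big\}.
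\]
Then $\dim R_\emptyset=m-1$, and substituting $X_j=a_j$ shows that
$R_{J\cup\{j\}}\subseteq R_J$. Starting from $J=\emptyset$, add one block at a
time for as long as this can shrink $R_J$. We stop with $|J|<m$ and
$R_{J\cup\{j\}}=R_J$ for all $j\in I\setminus J$.

Let $\beta\in R_J$ and let $b$ be any point. For $j\in I\setminus J$ we have
$\beta\in R_{J\cup\{j\}}$, and substituting $X_j=b_j$ shows that the vector
$(\beta_i\ell_{i,j}(b))_i$ is again in $R_J$. Applying this to each
$j\in I\setminus J$ in turn gives $\sum_i\beta_iT_i^{I\setminus J}(b)\,T_i^J=0$.
Since $b$ was arbitrary, $\sum_i\beta_iT_i=0$, and so $\beta=0$.
\end{proof}

As a first application we construct a hitting set. Let
$\gamma_j(t)=(1,t,\dots,t^{|X_j|-1})\in\F^{X_j}$.

\begin{lemma}\label{lem:hit}
Let $\cH$ consist of the points
$\big(\gamma_1(\alpha\omega^{e_1}),\dots,\gamma_d(\alpha\omega^{e_d})\big)$,
where $\alpha,\omega\in A$ and $e\in\{0,\dots,2k-1\}^d$ has fewer than $2k$
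nonzero entries. Then $\cH$ is a hitting set, of size at most $|A|^2(2kd)^{2k}$.
\end{lemma}

\begin{proof}
The size bound is clear. Let $g=T_1+\dots+T_m\ne0$, where the $T_i$ are
independent products and $m\le2k$, and take $J$ from Lemma~\ref{lem:few}.

Fix $j$ and let $V_j=\spn\{\ell_{1,j},\dots,\ell_{m,j}\}$. The map
$\ell\mapsto\ell(\gamma_j(t))$ identifies $V_j$ with a space of univariate
polynomials of degree less than $|X_j|$. Choose a monic basis
$h_1,\dots,h_\rho$ of this space with distinct degrees
$\delta_1,\dots,\delta_\rho$, and put
\[
  \Delta_j(\alpha,\omega)
  =\det\big(h_s(\alpha\omega^{e})\big)_{1\le s\le\rho,\ 0\le e<\rho}.
\]
This polynomial is nonzero, since its leading coefficient in $\alpha$ is the
Vandermonde determinant of $\omega^{\delta_1},\dots,\omega^{\delta_\rho}$. The
nonzero polynomial
$\prod_j\Delta_j(\alpha,\omega)\prod_{i,j}\ell_{i,j}(\gamma_j(\alpha))$ has
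degree less than $4kn\le|A|$ in $\alpha$ and less than $\binom{2k}{2}n\le|A|$ in
$\omega$. Fix $\alpha,\omega\in A$ at which it does not vanish.

Substitute $X_j=\gamma_j(\alpha)$ for all $j\notin J$. This turns $g$ into a
combination of the $T_i^J$ with nonzero coefficients, so the result is nonzero.
Now treat the blocks $j\in J$ one at a time. Expanded in the monomials of the
other blocks, the current polynomial has coefficients in $V_j$, not all zero. As
$\Delta_j(\alpha,\omega)\ne0$, some substitution
$X_j=\gamma_j(\alpha\omega^{e})$ with $e<2k$ keeps it nonzero. We end at a point
of $\cH$ where $g$ is nonzero.
\end{proof}

In the next two subsections $\cH$ may be any hitting set. We assume $f\ne0$,
which can be tested on $\cH$. For the analysis, fix a shortest expression
$f=T_1+\dots+T_r$ as a sum of products over $\F$, so that $r\le k$.

\subsection{Learning spaces that contain the pieces of the gates}

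\begin{definition}
A set $G\subseteq[d]$ is \emph{good} if $T_1^{\bar G},\dots,T_r^{\bar G}$ are
linearly independent. A partition of $[d]$ is good if all its parts are.
\end{definition}

For $J\subseteq[d]$, let $\cP_J$ be the partition of $[d]$ into the singletons of
$J$ and, if it is nonempty, the set $\bar J$.

\begin{lemma}\label{lem:good}
Every singleton is good, and $\cP_J$ is good for some $J$ with $|J|<k$.
\end{lemma}

\begin{proof}
Let $I=[d]\setminus\{j\}$. If $\{j\}$ is not good, then after renumbering
$T_r^I=\sum_{i<r}\beta_iT_i^I$. This gives the shorter expression
$f=\sum_{i<r}(\ell_{i,j}+\beta_i\ell_{r,j})\,T_i^I$, a contradiction. Finally,
Lemma~\ref{lem:few} applied to $T_1,\dots,T_r$ gives a set $J$ with $|J|<k$ such
that $\bar J$ is good.
\end{proof}

\begin{lemma}\label{lem:span}
For nonempty $G\subseteq[d]$ let $W_G=\spn\{f(X_G,b_{\bar G}):b\in\cH\}$. Then
$W_G\subseteq\spn\{T_1^G,\dots,T_r^G\}$, with equality if $G$ is good. A basis of
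$W_G$ can be selected from the polynomials $f(X_G,b_{\bar G})$ using $|\cH|^2$
queries and Gaussian elimination.
\end{lemma}

\begin{proof}
The inclusion follows from $f(X_G,b_{\bar G})=\sum_iT_i^{\bar G}(b)\,T_i^G$. If
$G$ is good, no nontrivial combination of the $T_i^{\bar G}$ vanishes on $\cH$.
Hence the vectors $(T_i^{\bar G}(b))_i$, for $b\in\cH$, span $\F^r$, and equality
holds. For any $G$, the elements of $W_G$ have rank at most $k$, so only the zero
element vanishes on $\cH$. A row basis of the matrix
$\big(f(y_G,b_{\bar G})\big)_{b,y\in\cH}$ therefore selects a basis of $W_G$.
\end{proof}

\subsection{Learning the full circuit}

\begin{lemma}\label{lem:product}
Let $Q$ have rank at most $k$ on $G$, over some extension of $\F$. Then $Q$ is a
product if and only if
\begin{equation}\label{eq:swap}
  Q(x)\,Q(y)=Q(x_j,y_{-j})\,Q(y_j,x_{-j})
  \qquad\text{for all } x,y\in\cH \text{ and } j\in G.
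\end{equation}
In that case, for every point $y$ with $Q(y)\ne0$,
\begin{equation}\label{eq:factor}
  Q=Q(y)^{1-|G|}\prod_{j\in G}Q(X_j,y_{-j}).
\end{equation}
\end{lemma}

\begin{proof}
A product clearly satisfies \eqref{eq:swap} and \eqref{eq:factor}. Conversely,
suppose that $Q\ne0$ satisfies \eqref{eq:swap}, and pick $y\in\cH$ with
$Q(y)\ne0$. For $j\in G$, the polynomial
\[
  Q(y)\,Q-Q(X_j,y_{-j})\,Q(y_j,X_{-j})
\]
has rank at most $2k$ on $G$ and vanishes on $\cH$, so it is zero. Thus $Q$ is
divisible by a linear form in $X_j$ for every $j\in G$. Since $\deg Q=|G|$, it is
a product.
\end{proof}

Let $\cP$ be a partition of $[d]$ into $p$ parts. For each $G\in\cP$ take the
basis $g_{G,1},g_{G,2},\dots$ of $W_G$ from Lemma~\ref{lem:span}. Introduce
unknowns $\mu_{i,G,t}$ and put
\[
  Q_{i,G}=\sum_t\mu_{i,G,t}\,g_{G,t}\qquad(i\in[k],\ G\in\cP).
\]
The system $S(\cP)$ consists of the equations \eqref{eq:swap} for every
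$Q_{i,G}$, together with
\begin{equation}\label{eq:sum}
  \sum_{i=1}^k\prod_{G\in\cP}Q_{i,G}(x)=f(x)\qquad\text{for all }x\in\cH.
\end{equation}
It has at most $k^2p$ unknowns and at most $kd|\cH|^2+|\cH|$ equations, of degree
at most $\max\{p,2\}$. Every value of $g_{G,t}$ is a value of $f$, so the
equations can be written down using the black box.

\begin{lemma}\label{lem:system}
Every solution of $S(\cP)$, over any extension of $\F$, yields a $\SML(k)$
circuit for $f$ over that extension. If $\cP$ is good, then $S(\cP)$ has a
solution over $\F$.
\end{lemma}

\begin{proof}
Take a solution. Each $Q_{i,G}$ has rank at most $k$ by Lemma~\ref{lem:span}, so
it is a product by Lemma~\ref{lem:product}. Either it vanishes on $\cH$ and is
zero, or \eqref{eq:factor} gives its linear forms explicitly. Hence
$C=\sum_i\prod_GQ_{i,G}$ is a $\SML(k)$ circuit. The difference $C-f$ has rank at
most $2k$ and vanishes on $\cH$ by \eqref{eq:sum}, so $C=f$.

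If $\cP$ is good, Lemma~\ref{lem:span} allows us to take $Q_{i,G}=T_i^G$ for
$i\le r$ and $Q_{i,G}=0$ for $i>r$. This satisfies all the equations.
\end{proof}

\subsection{Putting it all together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cH$ be the set from Lemma~\ref{lem:hit}. For each $J\subseteq[d]$ with
$|J|<k$, the algorithm does the following.
\begin{enumerate}
  \item Compute a basis of $W_G$ for every $G\in\cP_J$, and write down
        $S(\cP_J)$.
  \item Run the solver of Theorem~\ref{thm:solve} for its allotted time, and
        check any answer by substitution.
  \item If a solution was found, output the circuit given by \eqref{eq:factor}
        and halt.
\end{enumerate}
By Lemma~\ref{lem:system}, any output is correct. By Lemmas~\ref{lem:good}
and~\ref{lem:system}, one of the systems has a solution over $\F$, and the solver
succeeds on it with probability at least $0.9$. The output is defined over the
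field of the solution. Only the solver uses randomness, so the algorithm is
deterministic over $\R$ and $\C$.

\paragraph{Time complexity.}
There are at most $(d+1)^k$ sets $J$, and $|\cH|=\poly(d^k,k^k,n)$. The query
points have coordinates of bit length $\poly(n,k)$, so the answers have bit
length $\poly(n,k,c)$.\footnote{This is clear for integer coefficients. For
fractions, write $f$ as a product of $d$ matrices of linear forms, each of size
at most $k\times k$, by choosing row bases of the flattenings
$X_{\{1,\dots,j\}}\mid X_{\{j+1,\dots,d\}}$. By Cramer's rule the at most $nk^2$
coefficients of these forms are ratios of minors of order at most $k$. So $f$
has a common denominator of length $\poly(n,k,c)$.} Each system has at most $k^3$
unknowns and degree at most $\max\{k,2\}$. Thus the factor $D^{N^{O(N)}}$ in
Theorem~\ref{thm:solve} is $\poly\big(k^{k^{k^{10}}}\big)$. This gives the stated
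running time and extension degree.

\paragraph{Small finite fields.}
If $|\F|<2^{k+1}n$, take $A$, and hence $\cH$, in the smallest extension $\K$ with
at least $2^{k+1}n$ elements. The gates $T_i$ are still over $\F$, and we keep the
output over $\F$ as follows.

A basis element $f(X_G,b_{\bar G})$ is linear in each $b_j$. So we can replace
$b_j$ by some standard unit vector while keeping the family independent, and we
can test independence on $\cH$. Doing this for each basis element and each
$j\notin G$ gives an independent family of the same size inside
$\spn\{T_i^G\}$, now with coefficients in $\F$. For good $G$ it is a basis of that
span, and each $T_i^G$ has coordinates in $\F$. Lemma~\ref{lem:system} therefore
holds with these families. We expand each equation in an $\F$-basis of $\K$ and
solve over $\F$. Finally, the same replacement moves the point $y$ of
\eqref{eq:factor} into $\F^X$ while keeping $Q(y)\ne0$.
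\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
For $k'=1,\dots,k$, run the algorithm with the index $i$ in $S(\cP_J)$ restricted
to $[k']$, leaving everything else unchanged. By the proof of
Lemma~\ref{lem:system}, no system is solvable over $\F$ when $k'<r$, and some
system is when $k'=r$.
\end{proof}

\section{A Fixed-Parameter Algorithm}\label{sec:fpt}

The factor $d^k$ comes from the list of partitions and from the hitting set. We
shrink both by hashing. Fix a prime $\pi$ with $d<\pi\le2d$. For each
$u\in[\pi-1]$, give block $j$ the color $(uj\bmod\pi)\bmod4k^2$. Distinct blocks
$j,j'$ get the same color only if $u(j-j')$ is congruent modulo $\pi$ to a nonzero
multiple of $4k^2$ of absolute value less than $\pi$. This holds for at most a
$1/(2k^2)$ fraction of the $u$. Hence, given fewer than $2k^2$ pairs of distinct
blocks, one of these colorings separates every pair.

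\begin{lemma}\label{lem:color}
For one of the colorings, the nonempty color classes form a good partition.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:few} gives $J$ with $|J|<k$ and the $T_i^J$ independent. Since
singletons are good, it also gives for each $j\in J$ a set $J_j\not\ni j$ with
$|J_j|<k$ and the $T_i^{J_j}$ independent. Choose a coloring that separates each
$j\in J$ from all elements of $J_j$. A color class $G$ either misses $J$, or
contains some $j\in J$ and misses $J_j$. So $\bar G$ contains a set $I$ with the
$T_i^I$ independent. The $T_i^{\bar G}$ are then independent too: in a linear
relation among them, fix the blocks in $\bar G\setminus I$ at a point where no
$\ell_{i,j}$ vanishes.
\end{proof}

\begin{lemma}\label{lem:hit2}
A hitting set of size $(2k)^{O(k)}n^5$ can be constructed in time polynomial in
its size.
\end{lemma}

\begin{proof}
Let $g=T_1+\dots+T_m\ne0$, where the $T_i$ are independent products and
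$m\le2k$. Take $J$ from Lemma~\ref{lem:few} and let $s=|J|<2k$. For some
$\alpha\in A$, no $\ell_{i,j}$ vanishes at $a=(\gamma_j(\alpha))_j$. Rescale so
that $g=\sum_i\lambda_i\prod_j\ell_{i,j}$ with $\ell_{i,j}(a)=1$ and
$\lambda_i\ne0$. Choose a coloring that is injective on $J$, and let
$G_1,\dots,G_s$ be the classes that meet $J$. The polynomial
\[
  \tilde g=\sum_i\lambda_i\prod_{t=1}^s\Big(\sum_{j\in G_t}\ell_{i,j}\Big)
\]
has rank at most $2k$ with respect to the $s$ blocks $X_{G_1},\dots,X_{G_s}$. It
is nonzero, since setting the variables outside $X_J$ to zero leaves
$\sum_i\lambda_i\prod_{j\in J}\ell_{i,j}$. By Lemma~\ref{lem:hit} for these $s$
blocks, $\tilde g(w_1,\dots,w_s)\ne0$ for one of $(2k)^{O(k)}n^2$ explicit points.
(If $s=0$, this just says $g(a)\ne0$.)

Pad each $w_t$ with zeros to a vector in $\F^X$. The coefficient of
$z_1\cdots z_s$ in
\[
  g\Big(a+\sum_tz_tw_t\Big)
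  =\sum_i\lambda_i\prod_{t=1}^s\prod_{j\in G_t}\big(1+z_t\,\ell_{i,j}(w_t)\big)
\]
is $\tilde g(w_1,\dots,w_s)$. So the homogeneous part of degree $s$ in $z$ is
nonzero, and it is nonzero at some $z\in B^s$, where $B$ is a fixed subset of $A$
of size $2k$. For this $z$, $g(a+\theta\sum_tz_tw_t)$ is a nonzero polynomial in
$\theta$ of degree at most $d<|A|$, so it is nonzero at some $\theta\in A$. The
hitting set consists of the points $a+\theta\sum_tz_tw_t$, over all choices of
$\alpha$, the coloring, fewer than $2k$ nonempty classes, $w$, $z$ and $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Run the algorithm of Section~\ref{sec:together} with the hitting set of
Lemma~\ref{lem:hit2}, and with the fewer than $2d$ partitions into color classes
in place of the $\cP_J$. It is correct by Lemmas~\ref{lem:color}
and~\ref{lem:system}. Each system has at most $4k^4$ unknowns and degree at most
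$4k^2$, so Theorem~\ref{thm:solve} gives the stated bounds.
\end{proof}

\end{document}
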